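\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{open}{Open Question}

\newcommand{\Maj}{\textsc{Maj}}
\newcommand{\Xor}{\textsc{Xor}}
\newcommand{\Or}{\textsc{Or}}
\newcommand{\GapOr}{\textsc{GapOr}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\WAPP}{\mathsf{WAPP}}
\newcommand{\BPPbar}{\overline{\mathsf{BPP}}}
\newcommand{\tW}{\overline{\mathsf{2WAPP}}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{How Much Amplification Do Conical Juntas Need?}
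\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-David, G\"o\"os, Kothari, and Watson showed that the majority of $n$ copies of a function $g$ can incur a $\log n$ overhead for amplification even in $\WAPP$ query complexity (approximate conical junta degree). Their theorem concerns one partial function $g$ and one small constant error. We prove a strong majority lemma for this model: for \emph{every} $g$ and \emph{every} constant error $0<\eps<1/2$, the cost is $n$ times the expected cost of computing $g$ with error $\Theta(1/n)$. Our upper and lower bounds use different constants in this inner error, and we show that this is unavoidable. The lemma extends to polynomially small error and bias and, for small constant error, to all symmetric outer functions. We deduce that the log factor can be necessary for a total $g$, and we determine the complexity of the original example for all $\eps\in[0,1/2)$.
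\end{abstract}

\section{Introduction}

A \emph{conical junta} is a nonnegative linear combination $h=\sum_Cw_CC$ of conjunctions of literals. Its \emph{degree} is the largest width $|C|$ of a conjunction with $w_C>0$. For a partial boolean function $F$, the query complexity $\WAPP_\eps(F)$ is the least degree of a conical junta with values in $[1-\eps,1]$ on $F^{-1}(1)$ and in $[0,\eps]$ on $F^{-1}(0)$. Equivalently, it is the least cost of a randomized decision tree whose acceptance probability lies in these ranges after some rescaling. It is therefore a lower bound on the randomized query complexity $\BPP_\eps(F)$. Unlike $\BPP$, it admits no efficient error reduction \cite{GLM16}, so a lower bound for one constant $\eps$ need not hold for a larger one.

Let $f\colon\{0,1\}^n\to\{0,1\}$ be total, and let $g$ be a partial function on $\{0,1\}^m$ that takes both values. The composition $(f\circ g^n)(x^1,\ldots,x^n)\coloneqq f(g(x^1),\ldots,g(x^n))$ can be computed by evaluating every copy of $g$ with error about $1/n$. We ask: \emph{Can conical juntas ever do better than this?} For majority, we show that they essentially cannot.

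\subsection{What is known?}

Let $\Maj(y)=1$ iff $|y|\ge n/2$. Let $\GapOr$ be $0$ on $0^m$ and $1$ on strings of weight $m/2$; its one-sided error query complexity is $\RP(\GapOr)=1$. The main theorem of Ben-David, G\"o\"os, Kothari, and Watson \cite{BGKW20} is
\begin{equation}\label{eq:bgkw}
\WAPP_{1/36}(\Maj\circ\GapOr^n)~\ge~\Omega(n\log n)\qquad\text{for }m\ge\log n.
\end{equation}
This strengthens the bound of \cite{FRPU94} for decision trees with noisy inputs. It also separates conical juntas from polynomials, which tolerate noise at no extra cost \cite{She13}.

Later work has concentrated on $\BPP$. Write $\BPPbar_\delta$ for expected query cost at error $\delta$. Following the strong direct sum theorem of Blais and Brody \cite{BB19}, the bound $\BPP(f\circ g^n)=\Theta(n\cdot\BPPbar_{1/n}(g))$ was proved for all $g$ by Brody, Kim, Lerdputtipongporn, and Srinivasulu \cite{BKLS20} when $f=\Xor$, and by G\"o\"os and Maystre \cite{GM21} when $f=\Maj$. Gu, Li, and Xu \cite{GLX26} proved noisy-input lower bounds for general $f$. These are all statements about decision trees, and they do not bound $\WAPP$ from below. The composition theorems for conical juntas in \cite{GJ16,GJPW18} do not address amplification. To our knowledge, \eqref{eq:bgkw} has not been improved.

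\subsection{A tight bound for majority}

We first need the analogue of expected cost. Regard a conical junta as given together with its weights, and put
\[h^\sharp(x)~\coloneqq~\textstyle\sum_Cw_C\,|C|\,C(x).\]
Let $\W_{\alpha,\beta}(g)$ be the least $d$ for which some conical junta $h$ satisfies
\[1-\alpha\le h\le1~\text{ and }~h^\sharp\le d~\text{ on }g^{-1}(1),\qquad\qquad h\le\beta~\text{ on }g^{-1}(0).\]
We call $\alpha$ the \emph{flatness} and $\beta$ the \emph{soundness}. With $\bar g\coloneqq1-g$, define
\[\tW_\delta(g)~\coloneqq~\W_{\delta,\delta}(g)+\W_{\delta,\delta}(\bar g).\]
This is the expected-cost version of two-sided $\WAPP$, and it is at most $2\,\BPPbar_\delta(g)$.

\begin{theorem}[$\Maj$ always necessitates amplification]\label{thm:maj}
Fix $\eta\in(0,1/2)$. There is a constant $K$ such that for all large $n$, all $g$, and all $\eps$ with $n^{-1/\eta}\le\eps\le\frac12-n^{-1/2+\eta}$, writing $\lambda\coloneqq\ln\frac1{1-2\eps}$,
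\[\Omega\bigl(n\cdot\tW_{K\lambda/n}(g)\bigr)~\le~\WAPP_\eps(\Maj\circ g^n)~\le~O\bigl(\tfrac n\eps\cdot\tW_{\lambda/(100n)}(g)\bigr).\]
The hidden constants depend only on $\eta$. The same holds with $\Maj$ replaced by any symmetric function that is not constant on the weights in $[n/3,2n/3]$, such as $\Xor$.
\end{theorem}

For constant $\eps$ this gives two exact equivalences for a family $g=g_n$ and a bound $d=d(n)$. We have $\WAPP_\eps(\Maj\circ g^n)\le O(nd)$ for \emph{some} constant $\eps<1/2$ iff $\tW_{c/n}(g)\le O(d)$ for \emph{some} constant $c$. The former holds for \emph{every} constant $\eps>0$ iff the latter holds for \emph{every} constant $c>0$.

One would like the same inner error on both sides of Theorem~\ref{thm:maj}. In Appendix~\ref{sec:slack} we show that this is impossible.

\begin{proposition}[The slack is necessary]\label{prop:slack}
Let $\eps=10^{-3}$ and let $n$ be large. There is no $\delta$ such that $\WAPP_\eps(\Maj\circ g^n)$ and $n\cdot\tW_\delta(g)$ are within a bounded factor of each other for all $g$.
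\end{proposition}

Compared with \cite{GM21}, Theorem~\ref{thm:maj} has a more powerful model on both sides, so neither result implies the other. The new difficulty is flatness. As in other direct sum proofs, we plant an input of $g$ in a random block and fill the other blocks at random. A decision tree then has total probability exactly $1$ on every planted input. For a conical junta we only know that the total lies in $[1-\eps,1]$, and we need precision about $\eps/n$. We gain this factor of $n$ by filling the other blocks from a distribution that \emph{maximizes} the acceptance weight. The first-order conditions at the maximum supply the flatness.

\subsection{All symmetric outer functions}

For symmetric $f$, write $f(j)$ for its value at weight $j$. Call $k$ \emph{critical} if $f(k)=1$ and $f$ is $0$ at an adjacent weight. Define
\[T_\delta(f,g)~\coloneqq~\max_{k\text{ critical}}\Bigl[\,k\cdot\W_{\frac\delta k,\frac\delta{n-k+1}}(g)+(n-k)\cdot\W_{\frac\delta{n-k},\frac\delta{k+1}}(\bar g)\Bigr],\]
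omitting any term whose coefficient is $0$.

\begin{theorem}[Symmetric outer functions]\label{thm:sym}
There is a constant $K$ such that for all nonconstant symmetric $f$, all $g$, and all $0<\eps\le10^{-5}$,
\[\Omega\Bigl(\frac{T_{K\eps\log(1/\eps)}(f,g)}{\log(1/\eps)}\Bigr)~\le~\WAPP_\eps(f\circ g^n)~\le~O\Bigl(\frac{T_{\eps/K}(f,g)}{\eps}\Bigr).\]
\end{theorem}

For example, $\textsc{And}$ has $T_\delta=n\cdot\W_{\delta/n,\delta}(g)$. So it needs flatness about $1/n$ but only constant soundness, whereas $\Maj$ needs both to be about $1/n$.

\subsection{A total inner function}

Open Question 1 of \cite{BGKW20} asks whether the log factor can be necessary for a total $g$. For $\BPP$ the answer is yes, by \cite{BKLS20,GM21} applied to a function from \cite{BB19}. We show that \eqref{eq:bgkw} itself has a total version.

\begin{theorem}[Total functions suffice]\label{thm:total}
There are total functions $g=g_n$ on $\mathrm{polylog}(n)$ bits such that for every constant $\eps<1/2$ and $f\in\{\Maj,\Xor\}$,
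\[\WAPP_\eps(f\circ g^n)~\ge~\Omega(n\log n\cdot\RP(g)).\]
\end{theorem}

\subsection{The original example at every error}

\begin{theorem}[$\Maj\circ\GapOr$ at every error]\label{thm:gapor}
Let $m\ge\log n$ be even, $0\le\eps<1/2$, and $\zeta\coloneqq1-2\eps$. Then
\[\WAPP_\eps(\Maj\circ\GapOr^n)~=~\begin{cases}\Theta\bigl(n\log(2\zeta^2n)\bigr)&\text{if }\zeta\ge1/\sqrt n,\\ \Theta\bigl(1+\zeta^2n^2\bigr)&\text{if }\zeta\le1/\sqrt n.\end{cases}\]
\end{theorem}

In particular, $\Theta(n\log n)$ is the answer all the way from $\eps=0$ to $\zeta=n^{-1/2+\Omega(1)}$. Since $\tW_\delta(\GapOr)=\Theta(\log(1/\delta))$ for small $\delta$ and large $m$, the range in Theorem~\ref{thm:maj} is also optimal. Its lower bound fails when $\eps=n^{-\omega(1)}$ and when $\zeta=n^{-1/2+o(1)}$.

\section{From $n$ copies to one}\label{sec:tools}

For a distribution $\calD$, we write $h(\calD)\coloneqq\E_{x\sim\calD}[h(x)]$. Conical juntas are closed under products, and $(hh')^\sharp\le h^\sharp h'+h\,h'^\sharp$. Taking the $r$th power of a witness therefore gives
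\begin{equation}\label{eq:power}
\W_{r\alpha,\beta^r}(g)~\le~r\cdot\W_{\alpha,\beta}(g).
\end{equation}

In this section, $p=\sum_Cw_CC$ is a conical junta of degree $D\ge1$ on $n$ blocks. We assume that $p\le1$ whenever all blocks lie in the domain of $g$. This holds if $p$ witnesses $\WAPP_\eps(f\circ g^n)$ for a total $f$. We factor $C=\prod_iC_i(x^i)$ and identify $y\in\{0,1\}^n$ with a subset of $[n]$. Given distributions $\calG_0$ over $g^{-1}(0)$ and $\calG_1$ over $g^{-1}(1)$, let
\[a_C(y)\coloneqq w_C\prod_iC_i(\calG_{y_i}),\qquad A_C(j)\coloneqq\mathop\E_{|y|=j}\bigl[a_C(y)\bigr],\qquad S_C(j)\coloneqq\max_{|z|=j}\,\mathop\E_{|y|=j}\Bigl[\frac{a_C(y)}{1+|y\smallsetminus z|}\Bigr].\]
Put $A(j)\coloneqq\sum_CA_C(j)$ and $S(j)\coloneqq\sum_CS_C(j)$, so $0\le S(j)\le A(j)\le1$. Informally, $S(j)$ is the part of the acceptance weight $A(j)$ that comes from conjunctions that nearly determine $y$.

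Replacing $g$ by $\bar g$ and complementing all sets turns $A(j),S(j)$ into $A(n-j),S(n-j)$. Thus every statement about $g$ has a \emph{mirror image} about $\bar g$.

\subsection{A jump forces informative conjunctions}

The proof of \eqref{eq:bgkw} shows approximate log-convexity on three consecutive weights for narrow conjunctions over $\GapOr$. The next inequality holds for all $g$ and all widths. It uses the classical pair-counting proof that elementary symmetric polynomials are log-concave.

\begin{lemma}\label{lem:sharp}
We have $S(n)=A(n)$, and $A(j)-S(j)\le\sqrt{A(j-1)A(j+1)}$ for $0<j<n$.
\end{lemma}

\begin{proof}
The first assertion is immediate. Fix $C$ and let $E_j\coloneqq\binom njA_C(j)$. The product $a_C(y)a_C(z)$ depends only on $y\cap z$ and $y\cup z$. An intersection of size $j-J$ inside a union of size $j+J$ arises from $\binom{2J}J$ pairs of sizes $(j,j)$, and from $\binom{2J}{J-1}=\frac J{J+1}\binom{2J}J$ pairs of sizes $(j-1,j+1)$. Hence
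\[E_j^2-E_{j-1}E_{j+1}~=~\sum_{|z|=j}a_C(z)\sum_{|y|=j}\frac{a_C(y)}{1+|y\smallsetminus z|}~\le~E_j\binom njS_C(j).\]
Divide by $\binom nj^2\ge\binom n{j-1}\binom n{j+1}$ to get
\[\bigl(A_C(j)-S_C(j)\bigr)^2~\le~A_C(j)\bigl(A_C(j)-S_C(j)\bigr)~\le~A_C(j-1)A_C(j+1).\]
Now take square roots, sum over $C$, and apply Cauchy--Schwarz.
\end{proof}

\begin{fact}\label{fact:bend}
Suppose $A(k)-A(k-1)\ge\zeta>0$ and $k+3/\zeta\le n$. Then some $j\in[k,k+3/\zeta)$ has $A(j)-\frac12\bigl(A(j-1)+A(j+1)\bigr)\ge\zeta^2/9$.
\end{fact}

\begin{proof}
Let $M\coloneqq\lceil2/\zeta\rceil\le3/\zeta$, and let $s$ be the maximum of the left side over $k\le j<k+M$. Then $A(k+i)-A(k+i-1)\ge\zeta-2is$ for $0\le i<M$. Summing gives $1\ge M\zeta-M(M-1)s\ge2-M(M-1)s$, so $s\ge1/M^2$.
\end{proof}

\subsection{Extracting a flat junta}

The next lemma produces a junta $h$ for accepting and a junta $h_\bot$ for aborting.

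\begin{lemma}\label{lem:extract}
Let $I\subseteq[n]$ have least element $j_0$, and let $\Lambda,\rho,\beta>0$. Suppose $e^\Lambda A(j-1)/(n-j+1)\le\beta$ for all $j\in I$ and all $\calG_0,\calG_1$. Suppose also that one of the following holds.
\begin{itemize}
\item[(a)] $e^\Lambda/j_0\le\rho$, and $\max_{j\in I}S(j)\ge e^{-\Lambda}$ for all $\calG_0,\calG_1$.
\item[(b)] $I=\{k\}$, and $A(k)\ge e^{-\Lambda}$ and $2e^\Lambda(A(k)-S(k))\le\rho$ for all $\calG_0,\calG_1$.
\end{itemize}
Then there are conical juntas $h,h_\bot$ such that
\begin{align*}
&1-9\Lambda/j_0\le h+h_\bot\le1,\qquad h_\bot\le9\rho,\qquad h^\sharp+h_\bot^\sharp\le9D/j_0&&\text{on }g^{-1}(1),\\
&h\le\beta,\qquad h_\bot\le e^\Lambda&&\text{on }g^{-1}(0).
\end{align*}
\end{lemma}

\begin{proof}
Let $\calH$ be the set of pairs $(h,h_\bot)$ with $h+h_\bot\le1$ on $g^{-1}(1)$ and $h+h_\bot\le e^\Lambda$ on $g^{-1}(0)$. We ignore conjunctions that accept nothing in the domain of $g$, so $\calH$ is compact and convex. Define the \emph{loss} of a pair to be $h/\beta$ on $g^{-1}(0)$, and
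\begin{equation}\label{eq:loss}
\frac19\Bigl(\frac{1-h-h_\bot}{\Lambda/j_0}+\frac{h_\bot}\rho+\frac{h^\sharp+h_\bot^\sharp}{D/j_0}\Bigr)
\end{equation}
on $g^{-1}(1)$. The loss is affine in the weights, and the three terms in \eqref{eq:loss} are nonnegative. So we want a pair whose loss is at most $1$ everywhere. By the minimax theorem, it suffices to fix distributions $\calG_0$ over $g^{-1}(0)$ and $\mu$ over $g^{-1}(1)$, and to find a pair with average loss at most $1$ under each.

\paragraph{Choosing $\calG_1$.} Consider a weight $j\in I$, a label $z_C\subseteq[n]$ of size $j$ for each $C$, and a distribution $\calG_1$. Let $\theta_C(y)\coloneqq1/(1+|y\smallsetminus z_C|)$. Let $\omega_C\coloneqq\theta_C$ in case (a) and $\omega_C\coloneqq1$ in case (b). Put
\[P~\coloneqq~\mathop\E_{|y|=j}\sum_C\omega_C(y)a_C(y),\qquad\qquad t~\coloneqq~\min_{x:\,\mu(x)>0}\frac{\calG_1(x)}{\mu(x)}.\]
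Fix $j$, the labels, and $\calG_1$ so as to maximize $P\,t^\Lambda$. In case (b) this objective does not depend on the labels, and we choose them to attain $S(k)$. The choice $\calG_1=\mu$ shows that the maximum is at least $e^{-\Lambda}$. Since $P,t\le1$, we get
\[P\ge e^{-\Lambda}\qquad\text{and}\qquad\mu\le e\cdot\calG_1\text{ pointwise}.\]

\paragraph{The juntas.} Let $a_C^{i\gets x}(y)$ be $a_C(y)$ with its $i$th factor replaced by $C_i(x)$. For a uniform $y$ of size $j$ and a uniform $i\in y$, define
\[H(x)\coloneqq\frac1P\mathop\E_{y,i}\sum_C\omega_C(y)\,a_C^{i\gets x}(y),\qquad h(x)\coloneqq\frac1P\mathop\E_{y,i}\sum_{C:\,i\in z_C}\theta_C(y)\,a_C^{i\gets x}(y),\]
and $h_\bot\coloneqq H-h$. All three are conical juntas because $\theta_C\le\omega_C$.

\paragraph{On $g^{-1}(1)$.} By definition $H(\calG_1)=1$. Fix $x\in g^{-1}(1)$, and replace $\calG_1$ by the mixture that outputs $x$ with probability $s$ and otherwise samples $\calG_1$. The derivative of $P$ at $s=0$ is $jP\,(H(x)-1)$, while the new value of $t$ is at least $(1-s)t$. Maximality forces
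\begin{equation}\label{eq:flat}
H(x)~\le~1+\Lambda/j.
\end{equation}
Next, $\E_{i\in y}|C_i|\le D/j$ for all $C$ and $y$, so $H^\sharp(\calG_1)\le D/j$. Finally, a fraction $|y\smallsetminus z_C|/j$ of the indices $i\in y$ lie outside $z_C$, and $\theta_C(y)\,|y\smallsetminus z_C|=1-\theta_C(y)$. Therefore
\[h_\bot(\calG_1)~=~\frac1P\mathop\E_y\sum_C\Bigl(\omega_C(y)-\theta_C(y)+\frac{1-\theta_C(y)}j\Bigr)a_C(y).\]
This is at most $1/(jP)$ in case (a) and at most $2(A(k)-S(k))/P$ in case (b). In both cases it is at most $\rho$.

\paragraph{On $g^{-1}(0)$.} Since $p\le1$, we have $H\le1/P\le e^\Lambda$ pointwise. Averaging $a_C^{i\gets x}(y)$ over $x\sim\calG_0$ gives $a_C(u)$, where $u\coloneqq y\smallsetminus\{i\}$. We can sample $(y,i)$ by picking a uniform $u$ of size $j-1$ and then one of the $n-j+1$ indices $i\notin u$. Each $i\in z_C\smallsetminus u$ has $\theta_C(u\cup\{i\})=1/|z_C\smallsetminus u|$, so these coefficients sum to exactly $1$. Thus
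\[h(\calG_0)~=~\frac{A(j-1)}{(n-j+1)P}~\le~\beta.\]

To finish, divide $h$ and $h_\bot$ by $1+\Lambda/j$. By \eqref{eq:flat} the resulting pair is in $\calH$. Each of the three terms in \eqref{eq:loss} has average at most $1$ under $\calG_1$, and hence at most $e$ under $\mu$. As $3e<9$, the average loss is at most $1$ under both $\mu$ and $\calG_0$.
\end{proof}

\subsection{Removing aborts}

We cannot simply repeat until there is no abort, because $h_\bot$ may exceed $1$ on $g^{-1}(0)$. Instead, each abort must be followed by $r$ acceptances. This is in the spirit of the random walk algorithms for noisy $\Or$ \cite{FRPU94,BGKW20}.

\begin{lemma}\label{lem:retry}
Let $r\ge2$ be an integer and $\alpha>0$. Suppose that $1-\alpha\le h+h_\bot\le1$, $h_\bot\le1/(2r)$, and $h^\sharp+h_\bot^\sharp\le d$ on $g^{-1}(1)$. Suppose that $h\le\beta$ and $h_\bot\le\Gamma$ on $g^{-1}(0)$, where $\Gamma\cdot(4\beta/3)^r\le\beta/3$. Then $\W_{3\alpha,4\beta/3}(g)\le2d$.
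\end{lemma}

\begin{proof}
Let $q_0\coloneqq0$ and $q_{s+1}\coloneqq h+h_\bot q_s^r$. On $g^{-1}(0)$, induction gives $q_s\le4\beta/3$. On $g^{-1}(1)$, induction gives $q_s\le1$, and then
\[1-q_{s+1}~\le~\alpha+h_\bot(1-q_s^r)~\le~\alpha+\tfrac12(1-q_s),\qquad q_{s+1}^\sharp~\le~d+rh_\bot q_s^\sharp~\le~d+\tfrac12q_s^\sharp.\]
So $1-q_s\le2\alpha+2^{-s}$ and $q_s^\sharp\le2d$. Take $s$ large.
\end{proof}

\section{Proof of Theorem~\ref{thm:maj}: \textsc{Maj} always necessitates amplification}\label{sec:maj}

We first apply Lemma~\ref{lem:extract} in its two cases. Let $f$ be symmetric, and let $p$ be a junta of degree $D=\WAPP_\eps(f\circ g^n)$ witnessing that quantity.

\begin{claim}[Small error]\label{clm:small}
If $0<\eps\le10^{-5}$ and $k\ge1$ is critical, then $\W_{\alpha,\beta'}(g)\le18D/k$ for some $\alpha=O(\eps/k)$ and $\beta'=1.4/\max\{2,n-k+1\}$.
\end{claim}

\begin{proof}
We have $A(k)\ge1-\eps$, and Lemma~\ref{lem:sharp} gives $A(k)-S(k)\le\sqrt\eps$. Apply case (b) of Lemma~\ref{lem:extract} with
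\[e^\Lambda=1/(1-\eps),\qquad\rho=2\sqrt\eps\,e^\Lambda,\qquad\beta=e^\Lambda/\max\{2,n-k+1\}.\]
This $\beta$ is valid also for $k=n$, since then $A(n-1)\le\eps$. We have $9\rho\le1/10$ and $e^\Lambda\beta^4<0.07<\frac13(\frac34)^5$. So Lemma~\ref{lem:retry} applies with $r=5$.
\end{proof}

\begin{claim}[Any error]\label{clm:large}
Let $\zeta\coloneqq1-2\eps$. Suppose $f(k-1)=0$ and $f(k)=1$, where $n/4\le k$ and $k+3/\zeta\le3n/4$. Then the conclusion of Lemma~\ref{lem:extract} holds for $g$, and also for $\bar g$, with $j_0\ge n/4$, $e^\Lambda=9/\zeta^2$, and $\rho=\beta=36/(\zeta^2n)$.
\end{claim}

\begin{proof}
For all $\calG_0,\calG_1$ we have $A(k)-A(k-1)\ge\zeta$. Lemma~\ref{lem:sharp} and the AM--GM inequality give $S(j)\ge A(j)-\frac12(A(j-1)+A(j+1))$. By Fact~\ref{fact:bend}, some $j\in[n/4,3n/4]$ has $S(j)\ge\zeta^2/9$. So case (a) and its mirror image apply, with $I$ the set of integers in $[n/4,3n/4]$.
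\end{proof}

\paragraph{Lower bound.} Passing to the mirror image if necessary, we have $f(k-1)=0$ and $f(k)=1$ for some $k\in[n/3,2n/3]$.

Suppose first that $\eps\le10^{-5}$. Claim~\ref{clm:small} and its mirror image give juntas for $g$ and $\bar g$ with flatness $O(\eps/n)$, soundness $O(1/n)$, and cost $O(D/n)$. Apply \eqref{eq:power} with an exponent $O(1/\eta)$ to make the soundness at most $n^{-1-1/\eta}\le\eps/n$. Since $\eps\le\lambda$, we obtain $\tW_{O(\lambda/n)}(g)\le O(D/n)$.

Now suppose $\eps>10^{-5}$. As $\zeta\ge2n^{-1/2+\eta}$, Claim~\ref{clm:large} applies with
\[\Lambda=2\lambda+\ln9=O(\lambda),\qquad e^\Lambda\le3n,\qquad\rho=\beta\le9n^{-2\eta}.\]
For large $n$, the hypotheses of Lemma~\ref{lem:retry} hold with $r=\lceil1/\eta\rceil+1$. We get juntas for $g$ and $\bar g$ with flatness $O(\lambda/n)$, soundness $O(n^{-2\eta})$, and cost $O(D/n)$. Again \eqref{eq:power} with an exponent $O(1/\eta)$ gives $\tW_{O(\lambda/n)}(g)\le O(D/n)$.

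\paragraph{Upper bound.} We substitute juntas into a decision tree and truncate.

\begin{lemma}\label{lem:upper}
Suppose $F\colon\{0,1\}^n\to\{0,1\}$ has a decision tree in which every accepting path reads at most $u$ ones and at most $v$ zeros. Let $d_1=\W_{\alpha_1,\beta_1}(g)$ and $d_0=\W_{\alpha_0,\beta_0}(\bar g)$ with $\alpha_0,\alpha_1\le1/2$, and suppose $\kappa\coloneqq(u+1)\beta_0+(v+1)\beta_1\le1/2$. For every $\theta\in(0,1)$ there is a conical junta $q$ of degree at most $2(ud_1+vd_0)/\theta$ such that
\[(1-\theta)(1-\alpha_1)^u(1-\alpha_0)^v~\le~q~\le~1+2\kappa\]
on the $1$-inputs of $F\circ g^n$, and $q\le2\kappa$ on its $0$-inputs. If $u=0$, the terms involving $d_1,\alpha_1,\beta_1$ may be omitted, and symmetrically if $v=0$.
\end{lemma}

\begin{proof}
Let $h_1,h_0$ be the witnesses, taking $h_1=0$ if $u=0$ and $h_0=0$ if $v=0$. Label the edge ``$y_i=b$'' by $h_b(x^i)$. Let $q'$ be the sum, over accepting leaves, of the product of the labels on the path. Fix $x$, and let $V$ be the maximum value at $x$ of the corresponding sum over all subtrees.

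From the root of any subtree, follow the true path, given by $y=g^n(x)$. Its labels are at most $1$. Other accepting paths can branch off it at no more than $u+1$ nodes with $y_i=1$, where they pick up a factor at most $\beta_0$. They can branch off at no more than $v+1$ nodes with $y_i=0$, where they pick up a factor at most $\beta_1$. So they contribute at most $\kappa V$ in total. It follows that $V\le1+\kappa V$, hence $V\le2$, and $q'$ obeys both upper bounds.

On a $1$-input, the true path contributes at least $(1-\alpha_1)^u(1-\alpha_0)^v$. Its conjunctions, weighted by their contribution at $x$, have mean width at most $2(ud_1+vd_0)$. Let $q$ be $q'$ without the conjunctions wider than $2(ud_1+vd_0)/\theta$, and apply Markov's inequality.
\end{proof}

Let $\delta\coloneqq\lambda/(100n)$. By \eqref{eq:power}, we can apply Lemma~\ref{lem:upper} to $f$ with $u=v=n$, $\alpha_b=2\delta$, $\beta_b=\delta^2$, and $\theta=\eps/5$. The resulting $q$ has degree $O(\frac n\eps\tW_\delta(g))$. Since $e^\lambda\le\sqrt n$, we have
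\[Z~\coloneqq~2\kappa~\le~8n\delta^2~\le~\lambda e^{-\lambda}/20~\le~\eps.\]
Also $1-\theta\ge e^{-\lambda/10}$, $(1-2\delta)^{2n}\ge e^{-\lambda/20}$, and $1+Z\le e^{\lambda/20}$. So $q/(1+Z)\in[e^{-\lambda/5},1]$ on $1$-inputs. Consider the conical junta
\[(\eps-Z)+(1-\eps)\,q/(1+Z).\]
It is at most $\eps$ on $0$-inputs and at most $1$ on $1$-inputs. Because $1-\eps\ge e^{-\lambda/2}$, its value on a $1$-input is at least
\[\eps-Z+e^{-0.7\lambda}~\ge~\eps-Z+e^{-\lambda}(1+0.3\lambda)~\ge~\eps+e^{-\lambda}~=~1-\eps.\]
This proves Theorem~\ref{thm:maj}.

\section{Proof of Theorem~\ref{thm:sym}: Symmetric outer functions}

For the lower bound, let $k\ge1$ be critical. Apply \eqref{eq:power} to Claim~\ref{clm:small} with an exponent $O(\log(1/\eps))$. Since $\beta'\le0.7$ and $\beta'\le1.4/(n-k+1)$, the soundness drops to $\eps/(n-k+1)$. The flatness becomes $O(\eps\log(1/\eps)/k)$ and the cost becomes $O(D\log(1/\eps)/k)$. This bounds the first term of $T$, and the mirror image bounds the second.

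For the upper bound, let $a$ be the largest critical weight that is at most $n/2$, and let $b$ be the smallest one exceeding $n/2$. If either is missing, set $a=-1$ or $b=n+1$ and omit the corresponding function below. Then $f$ is constant on the weights strictly between $a$ and $b$.
\begin{itemize}
\item If this constant is $0$, or there are no such weights, then $f=f_a+f_b$. Here $f_a$ agrees with $f$ on weights at most $a$ and is $0$ elsewhere, and $f_b$ is defined likewise on weights at least $b$. Compute both by reading all bits.
\item If this constant is $1$, then $f=f_a\cdot f_b$, where the two functions are now extended by $1$. Compute $f_a$ by reading until $a$ ones have appeared or the input ends, and $f_b$ likewise with $n-b$ zeros.
\end{itemize}
In both cases, for $k\in\{a,b\}$, the accepting paths for $f_k$ read at most $2k$ ones and at most $2(n-k)$ zeros. Apply Lemma~\ref{lem:upper} with the parameters in the definition of $T_\delta$ and with $\theta=\delta$. Then $\kappa\le4\delta$, and we get a junta of degree $O(T_\delta(f,g)/\delta)$ that is pointwise within $O(\delta)$ of $f_k\circ g^n$. Add or multiply these juntas, rescale, and take $\delta=\eps/K$.

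\section{Proof of Theorem~\ref{thm:total}: Total functions suffice}

Our function is a pointer function in the style of \cite{GPW18,ABB17,BB19}. Its hard $0$-inputs have short certificates, but we show that a flat junta cannot profit from guessing them.

Let $\ell\coloneqq2\lceil\log n\rceil$. We first define a function $G$ on an $\ell\times\ell$ grid of cells. The symbols are \emph{blank}, \emph{mark}, $\mathrm{head}(r)$, and $\mathrm{hint}(c,r)$, for $c\in[\ell]$ and $r\in[\ell]^\ell$. A cell is \emph{marked} if it holds a mark or a hint. Let $G=1$ iff some pair $(c,r)$ satisfies:
\begin{itemize}
\item column $c$ holds $\mathrm{head}(r)$ in row $r_c$ and blanks elsewhere;
\item the cells $(r_j,j)$ for $j\ne c$ are all marked, and at least $\ell/2$ of them hold $\mathrm{hint}(c,r)$.
\end{itemize}

\begin{claim}\label{clm:alg}
$G$ can be computed with one-sided error $1/2$ by reading $4\ell$ cells.
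\end{claim}

\begin{proof}
Read a random column and list its hints. While the list contains $(c,r)$ and $(c',r')$ with $c\ne c'$, read the cell $(r_{c'},c')$. Delete $(c',r')$ if that cell is marked, and delete $(c,r)$ otherwise. A pair witnessing $G=1$ is never deleted. If any hints remain, they all name one column $c$. Read that column to find $r$, and accept iff $(c,r)$ satisfies the definition. On a $1$-input, the initial list contains the witness with probability at least $1/2$.
\end{proof}

In the next claim, a conjunction prescribes the symbols of some cells, and its width is the number of those cells.

\begin{claim}\label{clm:cells}
If $\delta\le n^{-1/2}$ and $n$ is large, then $\W_{1/2,\delta}(\bar G)\ge\Omega(\ell\log n)$.
\end{claim}

\begin{proof}
Let $h$ be a witness with cost $d$. We use three distributions.
\begin{itemize}
\item $\calD_0$: choose $r$ uniformly, put a mark in each cell $(r_j,j)$, and leave the rest blank.
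\item $\calD_0'$: sample $\calD_0$, then turn each blank into a mark independently with probability $1/\ell$.
\item $\calD_1$: sample $\calD_0$, a uniform set $U$ of $\ell/2+1$ columns, and a uniform $c\in U$. Replace the mark in column $c$ by $\mathrm{head}(r)$, and the other marks in $U$ by $\mathrm{hint}(c,r)$.
\end{itemize}
The first two are supported on $G^{-1}(0)$ and the third on $G^{-1}(1)$.

Consider $C$ with $C(\calD_0)>0$. In column $j$ it prescribes $w_j$ cells, of which $k_j\in\{0,1\}$ are marks and the others are blanks. Let $k_C\coloneqq\sum_jk_j$. Passing from $\calD_0$ to $\calD_0'$ multiplies the probability that column $j$ is accepted by
\[(1-1/\ell)^{w_j-k_j}\,(2-w_j/\ell)^{k_j}~\ge~2^{k_j-3w_j/\ell}.\]
Hence $C(\calD_0')\ge2^{k_C-3|C|/\ell}\,C(\calD_0)$. Pick $C$ with probability $w_CC(\calD_0)/h(\calD_0)$. Then $\E|C|\le2d$ and
\[\E\bigl[2^{k_C-3|C|/\ell}\bigr]~\le~h(\calD_0')/h(\calD_0)~\le~2.\]
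By Jensen's inequality, $\E[k_C]\le1+6d/\ell$. So with probability at least $1/2$ we have $k_C\le k^*\coloneqq2+12d/\ell$.

If $k^*>\ell/4$ we are done. Otherwise, for such $C$, the set $U$ avoids the $k_C$ columns with prescribed marks with probability at least $4^{-k_C}$. When it does, the modification defining $\calD_1$ preserves acceptance by $C$. Thus $\delta\ge h(\calD_1)\ge4^{-k^*-1}$, which gives $d\ge\Omega(\ell\log n)$.
\end{proof}

As in \cite{BB19}, we pass to bits with a resilient encoding \cite{CGH85}. Name the symbols by $b$-bit strings, where $b=O(\ell\log\ell)$, and treat unused names as extra unmarked symbols. A random linear code shows that some $b\times10b$ binary matrix $\Phi$ of rank $b$ generates a code of distance greater than $b$. In a uniformly random preimage of any symbol under $\Phi$, every set of $b$ bits is uniform. Let $g$ be the total function that applies $\Phi$ to a string of $10b$ bits for each cell and then applies $G$. Claim~\ref{clm:alg} gives $\RP(g)\le40\,\ell b$.

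Averaging a conjunction $C$ over uniformly random encodings gives a nonnegative function of the cells in which $C$ has more than $b$ literals. There are at most $|C|/b$ such cells, and the function is a nonnegative combination of conjunctions on them. Hence $\W_{1/2,\delta}(\bar g)\ge b\cdot\W_{1/2,\delta}(\bar G)$, and Claim~\ref{clm:cells} gives
\[\tW_\delta(g)~\ge~\Omega(\log n\cdot\RP(g))\qquad\text{for }\delta\le n^{-1/2}.\]
Theorem~\ref{thm:maj} now proves Theorem~\ref{thm:total} for constant $\eps>0$. The case $\eps=0$ follows by monotonicity.

\section{Proof of Theorem~\ref{thm:gapor}: \textsc{Maj}${}\circ{}$\textsc{GapOr} at every error}

We may assume $n$ is large. Let $k\coloneqq\lceil n/2\rceil$, and let $D\ge1$ be the complexity in question.

\paragraph{Lower bound.} Suppose first that $\zeta^2n$ exceeds a large constant. Claim~\ref{clm:large} for $\bar g$ gives a junta $h$ with $h(0^m)\ge1/2$ and $h^\sharp(0^m)\le36D/n$, and with $h\le36/(\zeta^2n)$ on strings of weight $m/2$. So the conjunctions that accept $0^m$ and have width at most $w\coloneqq144D/n$ have total weight at least $1/4$. If $w\le m/4$, each of them accepts a random string of weight $m/2$ with probability at least $\bigl(\frac{m/2-w}{m-w}\bigr)^w\ge3^{-w}$. This gives $w\ge\Omega(\log(\zeta^2n))$. If $w>m/4$, the same bound follows from $m\ge\log n$.

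For smaller $\zeta$ it suffices to show $D\ge\min\{n/8,\zeta^2n^2/288\}$ when $\zeta\ge20/n$. Suppose $D\le n/8$, and let $\calG_0,\calG_1$ be point masses. Each nonzero $a_C$ is then a multiple of a conjunction of $u$ positive and $v$ negative literals of $y$, with $u+v\le D$. For $j\in[n/4,3n/4]$,
\[\frac{A_C(j-1)A_C(j+1)}{A_C(j)^2}=\Bigl(1-\frac u{j(j+1-u)}\Bigr)\Bigl(1-\frac v{(n-j)(n-j+1-v)}\Bigr)\ge1-\frac{32D}{n^2}.\]
By AM--GM and summation over $C$, we get $A(j)-\frac12(A(j-1)+A(j+1))\le32D/n^2$. Now apply Fact~\ref{fact:bend}.

\paragraph{Upper bound.} We first give an exact junta of degree $O(n\log n)$, which covers $\zeta\ge\Omega(1)$. The junta $h_1(x)\coloneqq2|x|/m$ equals $\GapOr(x)$. Let $h_0\coloneqq\bigl(\frac1m\sum_i(1-x_i)\bigr)^t$ with $t=\lceil\log 2n\rceil$. It equals $1$ on $0^m$ and $\tau\coloneqq2^{-t}$ on the $1$-inputs. The function
\[\sum_{z\subseteq[n]:\,|z|\ge k}c_{|z|}\prod_{i\in z}h_1(x^i)\prod_{i\notin z}h_0(x^i)\]
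has value $\sum_{s=k}^jc_s\binom js\tau^{j-s}$ when $j$ blocks are $1$-inputs. This is $0$ for $j<k$. Define $c_k,c_{k+1},\ldots$ in turn to make it $1$ for $j\ge k$. Since $\sum_{s<j}\binom js\tau^{j-s}=(1+\tau)^j-1\le1$, induction shows $c_j\in[0,1]$. So this is a conical junta.

For $\zeta$ below a small constant, it suffices to find a randomized decision tree whose acceptance probability $q$ is at most some $s$ on $0$-inputs and at least $s+2\zeta$ on $1$-inputs. Indeed, $(q+1-s-\zeta)/2$ is then a witness.

If $\zeta\ge1/\sqrt n$, probe each block at $t$ independent random positions and count the blocks in which a $1$ is seen. The count has distribution $\mathrm{Bin}(|y|,1-2^{-t})$. The best threshold test has gap
\[(1-2^{-t})\max_s\Pr\bigl[\mathrm{Bin}(k-1,1-2^{-t})=s\bigr]~\ge~\Omega\bigl((1+n2^{-t})^{-1/2}\bigr)\]
by Chebyshev's inequality. So $t=\log(\zeta^2n)+O(1)$ suffices.

If $\zeta\le1/\sqrt n$, probe $N$ independent random positions of the whole input. The number of $1$s seen has distribution $\mathrm{Bin}(N,|y|/2n)$. By the standard estimate for the distance between binomials, a threshold test has gap $\Omega(\min\{1,\sqrt N/n\})$. So $N=O(1+\zeta^2n^2)$ suffices.

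\section{Open questions}

Theorem~\ref{thm:sym} requires small $\eps$, and none of our characterizations covers nonsymmetric outer functions.

\begin{open}
Is $\WAPP_\eps(f\circ g^n)\ge\Omega(n\cdot\tW_{O(\eps/n)}(g))$ for all $g$ and small constant $\eps$ whenever the sensitivity graph of the total function $f$ has a subgraph of minimum degree $\Omega(n)$?
\end{open}

This is the condition under which \cite{GLX26} obtains an $\Omega(n\log n)$ bound for decision trees with noisy inputs.

\begin{open}
Does Theorem~\ref{thm:maj} have an analogue for approximate nonnegative rank, valid for every two-party inner function?
\end{open}

Lemma~\ref{lem:sharp} uses the fact that a conjunction factors over the blocks, which fails for rectangles. A related question for randomized protocols is posed in \cite{Saw26}.

\appendix
\section{Proof of Proposition~\ref{prop:slack}: The slack is necessary}\label{sec:slack}

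Fix $n$ and let $\delta_0\coloneqq1.5\eps/n$. We give two families $g_m$ and $g_m'$ such that, as $m\to\infty$,
\[\WAPP_\eps(\Maj\circ g_m^n)\le n,\quad\tW_{\delta_0}(g_m)\to\infty,\qquad\tW_{\delta_0}(g_m')\le2,\quad\WAPP_\eps(\Maj\circ(g_m')^n)\to\infty.\]
The first family rules out every $\delta\le\delta_0$, and the second rules out every $\delta\ge\delta_0$.

An input consists of two halves of length $m$, exactly one of which is nonzero. The output is $1$ iff that is the left half. The nonzero half is \emph{heavy}, of weight $N$, or \emph{light}, of weight $(1-\alpha)N$, where $N$ is fixed so that both are integers. For $g_m$ we take $\alpha=1.8\eps/n$ and allow only the left half to be light. For $g_m'$ we take $\alpha=\delta_0$ and allow either half to be light.

Dividing the weight of a half by $N$ gives juntas $h_1,h_0$ of degree $1$ and soundness $0$. This shows $\tW_{\delta_0}(g'_m)\le2$. For $g_m$, substitute these juntas into the tree that accepts upon reading its $k$th one, where $k=\lceil n/2\rceil$. The result has degree at most $n$ and is $0$ on $0$-inputs. On $1$-inputs it lies in $[(1-\alpha)^k,1]\subseteq[1-\eps,1]$.

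For the lower bounds, we use two estimates that hold uniformly for conjunctions of bounded width on one block, under uniformly random heavy or light inputs of a given side. A conjunction with no positive literal accepts with probability $1-o(1)$. A conjunction with a positive literal accepts inputs of at most one side, and its light acceptance probability is at most $1-\alpha+o(1)$ times its heavy one.

\paragraph{The family $g_m$.} Suppose $\W_{\delta_0,\delta_0}(g_m)\le d$ for infinitely many $m$, and fix $w$. Conjunctions wider than $w$ contribute at most $d/w$ on a light $1$-input. Among the others, those with no positive literal have total weight $u\le\delta_0+o(1)$, by soundness. Since the witness is at most $1$ on heavy $1$-inputs, its average on light ones is at most $u+(1-\alpha)(1-u)+d/w+o(1)$. This average is at least $1-\delta_0$. Letting $m\to\infty$ and then $w\to\infty$ gives $\delta_0\ge\alpha(1-\delta_0)$, which is false.

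\paragraph{The family $g_m'$.} Suppose $\Maj\circ(g'_m)^n$ has witnesses of bounded degree for infinitely many $m$. Define $A_C$ and $A$ using light inputs, and $A^+$ using heavy inputs. Call $C$ \emph{poor} if the number $F$ of blocks in which it has no positive literal is at least $n/10$. For such $C$, up to a factor $1\pm o(1)$, the function $a_C$ is constant on a subcube of dimension $F$ and zero elsewhere. So $A_C(j)$ is nearly proportional to $\binom F{j-u}/\binom nj$ for some $u$.

If $0<k-u<F$, this gives $A_C(k)\le(2+o(1))\sqrt{A_C(k-1)A_C(k+1)}$. Otherwise it gives $A_C(k)\le O(1/n)\cdot(A_C(k-1)+A_C(k+1))$. By Cauchy--Schwarz, poor conjunctions contribute at most $2\sqrt\eps+O(1/n)+o(1)<0.1$ to $A(k)$. The others therefore contribute at least $0.89$. On passing to heavy inputs, each of them grows by a factor of at least $(1-\alpha)^{-0.9n}-o(1)\ge1+1.35\eps-o(1)$, and no conjunction shrinks by more than a factor $1-o(1)$. Hence
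\[A^+(k)~\ge~1-\eps+0.89\cdot1.35\,\eps-o(1)~>~1,\]
a contradiction.

\begin{thebibliography}{BGKW20}\small

\bibitem[ABB$^+$17]{ABB17} A.~Ambainis, K.~Balodis, A.~Belovs, T.~Lee, M.~Santha, and J.~Smotrovs. Separations in query complexity based on pointer functions. \emph{Journal of the ACM}, 64(5), 2017.

\bibitem[BB19]{BB19} E.~Blais and J.~Brody. Optimal separation and strong direct sum for randomized query complexity. In \emph{CCC}, 2019.

\bibitem[BGKW20]{BGKW20} S.~Ben-David, M.~G\"o\"os, R.~Kothari, and T.~Watson. When is amplification necessary for composition in randomized query complexity? In \emph{APPROX/RANDOM}, 2020. arXiv:2006.10957.

\bibitem[BKLS20]{BKLS20} J.~Brody, J.~T.~Kim, P.~Lerdputtipongporn, and H.~Srinivasulu. A strong XOR lemma for randomized query complexity. arXiv:2007.05580, 2020.

\bibitem[CGH$^+$85]{CGH85} B.~Chor, O.~Goldreich, J.~H{\aa}stad, J.~Friedman, S.~Rudich, and R.~Smolensky. The bit extraction problem or $t$-resilient functions. In \emph{FOCS}, 1985.

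\bibitem[FRPU94]{FRPU94} U.~Feige, P.~Raghavan, D.~Peleg, and E.~Upfal. Computing with noisy information. \emph{SIAM Journal on Computing}, 23(5), 1994.

\bibitem[GJ16]{GJ16} M.~G\"o\"os and T.~S.~Jayram. A composition theorem for conical juntas. In \emph{CCC}, 2016.

\bibitem[GJPW18]{GJPW18} M.~G\"o\"os, T.~S.~Jayram, T.~Pitassi, and T.~Watson. Randomized communication versus partition number. \emph{ACM Transactions on Computation Theory}, 10(1), 2018.

\bibitem[GLM$^+$16]{GLM16} M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson, and D.~Zuckerman. Rectangles are nonnegative juntas. \emph{SIAM Journal on Computing}, 45(5), 2016.

\bibitem[GLX26]{GLX26} Y.~Gu, X.~Li, and Y.~Xu. A unified lower bound on the noisy query complexity of Boolean functions. arXiv:2606.11448, 2026.

\bibitem[GM21]{GM21} M.~G\"o\"os and G.~Maystre. A majority lemma for randomised query complexity. In \emph{CCC}, 2021.

\bibitem[GPW18]{GPW18} M.~G\"o\"os, T.~Pitassi, and T.~Watson. Deterministic communication vs.\ partition number. \emph{SIAM Journal on Computing}, 47(6), 2018.

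\bibitem[Saw26]{Saw26} P.~Sawettamalya. Weak composition theorems for randomized communication. arXiv:2611.16192, 2026.

\bibitem[She13]{She13} A.~Sherstov. Making polynomials robust to noise. \emph{Theory of Computing}, 9, 2013.

\end{thebibliography}
\end{document}
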